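\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ImL}{{\rm Im_L}}

\begin{document}

\begin{center}
{\Large\sf On the end point of the left--hand cut in $\pi\pi$ scattering
dispersion relations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The left--hand cut integrals for $\sin 2\delta$ and $\cos 2\delta$ diverge at
$s=0$ when expanded in perturbation theory. We show that their finite parts,
completed by explicit pole terms, give the sum of the exact nearby cut and a
virtual state to any order, and we bound the error. We also count the second
sheet poles. Under stated inequalities on low energy data, each wave with
$J\ge2$ has at most one in $|s|<4m_\pi^2$, and these poles approach $s=0$ as
$J^{-6}$. The sum over $J$ changes the end point exponent from $(-s)^{1/2}$ to
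$(-s)^{1/6}$ in the forward amplitude, with a coefficient fixed by the $S$ wave
scattering lengths.
\end{abstract}

In Refs.~\cite{hjy,Xiao01} dispersion relations were set up for the sine and
cosine of twice a $\pi\pi$ phase shift $\delta$. We put $m_\pi=1$ and
$\rho=\sqrt{1-4/s}$, and use the variable $x=\sqrt{s/(4-s)}$. It has
${\rm Re}\,x>0$ on the first sheet and equals $i/\rho$ on the upper edges of the
cuts. In terms of the partial wave $T$,
\be\label{def}
S=1-\frac{2T}{x}\ ,\quad
F=\frac{\sin2\delta}{\rho}=T+\frac TS\ ,\quad
\tilde F=\cos2\delta=\frac12\Big(S+\frac1S\Big)\ .
\ee
Up to subtractions, $G=F$ and $G=\tilde F$ obey
\be\label{disp}
G(s)=\sum_j\frac{R_j}{s-z_j}
+\frac1\pi\int_{\rm L+R}\frac{{\rm Im}\,G(s')}{s'-s}\,ds'\ ,
\ee
where ${\rm L}=(-\infty,0]$, R is the inelastic cut, and the $z_j$ are the zeros
of $S$, that is, the second sheet poles.

Xiao and Zheng~\cite{XZ} noticed that in chiral perturbation theory (CHPT) the
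integrands acquire growing powers of $1/\sqrt{-s}$, so that divergences appear
at $s=0$ from $O(p^6)$ on. They argued that the exact functions satisfy
$\ImL F=O(\sqrt{-s})$ and $\ImL\tilde F=O(1/\sqrt{-s})$. Their remedy is to
insert the truncated chiral amplitude in Eq.~(\ref{def}) without expanding
$1/S$. The later product representation~\cite{Zheng,Zhou} treats $\ln S$ in the
same way. To our knowledge no error bound has been given for either
prescription. The closest result is the leading term at large $N_c$~\cite{Guo}:
the end point of the cut contributes $-|T(0)|$ to $\delta/\rho$, and a virtual
state adds $2T(0)$ when $T(0)>0$.

Virtual states of this kind follow from a change of sign of $S$~\cite{BGMT}.
One occurs in the $I=2$ $S$ wave~\cite{ang,Zhou}. They also occur in all
$\pi^0\pi^0$ waves with $J\ge2$, where they accumulate at $s=0$~\cite{MC}, and
they have been seen in a $D$ wave fit~\cite{Wang} and in the numerical
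bootstrap~\cite{EGG}. The sign argument proves existence only. It allows
further zeros, including zeros on the cut itself, which would spoil the
integrals again.

Here we go beyond these results in three ways. We count the zeros of $S$ near
the end point and find their positions at large $J$, Eqs.~(\ref{count}),
(\ref{tower}) and (\ref{census}). We show how to use the divergent expansion
itself at every order, with an error bound, Eqs.~(\ref{Pf}) and (\ref{main}).
Finally we find the end point behavior of the sum over all waves,
Eq.~(\ref{sixth}), which differs from that of any single wave.

Let us first state the assumptions. The full amplitude is normalized as
$T^I(s,t)=\sum_J(2J+1)T^I_J(s)P_J(1+\frac{2t}{s-4})$, with $I+J$ even. We assume
isospin symmetry and no bound states. For $|s|<4$ the amplitude then satisfies
a twice subtracted dispersion relation~\cite{JM},
\be\label{fixeds}
T^I(s,t)=g^I(s,t)+\frac1\pi\int_4^\infty\frac{dt'}{t'^2}\,A^I(t',s)
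\Big[\frac{t^2}{t'-t}+(-1)^I\frac{u^2}{t'-u}\Big]\ .
\ee
Here $u=4-s-t$, the function $g^I$ is analytic in $s$ and at most linear in $t$,
and the integral converges absolutely. The absorptive part is
\be\label{A}
A^I(t,s)=\sum_{I',\ell}C_{II'}(2\ell+1)\,{\rm Im}\,T^{I'}_\ell(t)\,
P_\ell\Big(1+\frac{2s}{t-4}\Big)\ ,
\ee
where the rows of the crossing matrix are $(\frac13,1,\frac53)$,
$(\frac13,\frac12,-\frac56)$ and $(\frac13,-\frac12,\frac16)$. We also assume
normal threshold behavior: as $t\to4_+$ the $S$ waves tend to finite scattering
lengths $a^0_0$ and $a^2_0$, and $A^0(t,s_0)=O(\rho(t))$ for some $s_0\in(0,4)$.
The Mandelstam representation is not needed. Below, $\nu=J+\frac12$, $C$ denotes
constants independent of $J$ and $s$, and indices are dropped where possible.

The polynomial $P_\ell(1+y)$ has nonnegative coefficients, and
$|C_{II'}|\le C_{0I'}$. Unitarity therefore gives
\be\label{pos}
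|A^I(t,s)|\le A^0(t,|s|)\ ,\qquad
|A^I(t,s)-A^I(t,0)|\le\frac{|s|}{s_0}A^0(t,s_0)\ ,
\ee
the second for $|s|\le s_0$. Since $P_\ell(z)\ge z$ for $z\ge1$ and $\ell\ge1$,
the waves with $\ell\ge1$ contribute only $O(\rho^3)$ to $A^I(t,0)$. Elastic
unitarity then gives $A^I(t,0)/\rho(t)\to c_I$ at threshold, where
\be\label{c}
c_I=\tfrac13(a^0_0)^2+C_{I2}\,(a^2_0)^2\ .
\ee
Projection of Eq.~(\ref{fixeds}) yields the familiar formulas
\begin{align}
T_J(s)&=\frac{4(-1)^J}{\pi(4-s)}\int_4^\infty A(t,s)\,
Q_J\Big(\frac{2t}{4-s}-1\Big)dt\qquad(J\ge2)\ ,\label{FG}\\
\ImL T_J(s)&=-\frac{2}{4-s}\int_4^{4-s}A(t,s)\,
P_J\Big(1-\frac{2t}{4-s}\Big)dt\qquad(J\ge0)\ .\label{ImT}
\end{align}
For $J=0,1$, Eq.~(\ref{FG}) acquires subtraction terms which are regular in
$|s|<4$. The singularity of $Q_J$ is logarithmic. Hence $T_J$ is continuous up to
each edge of the cut, including $s=0$, wherever $A$ is bounded near $t=4-s$.

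We shall use two standard representations of $Q_J$. With $y=\cosh\xi$ and
${\rm Re}\,\xi\ge0$,
\be
Q_J(y)=\frac1{2^{J+1}}\int_{-1}^1\frac{(1-z^2)^J\,dz}{(y-z)^{J+1}}
=\int_0^\infty\frac{e^{-\nu(\xi+w)}\,dw}
{2\sqrt{\sinh\frac w2\,\sinh(\xi+\frac w2)}}\ .
\ee
In the second, $\sinh\frac w2\ge\frac w2$ and
$|\sinh(\xi+\frac w2)|\ge|\sinh\xi|$, so
\be\label{Q1}
|Q_J(y)|\le\sqrt{\frac{\pi}{2\nu}}\;
\frac{e^{-\nu{\rm Re}\,\xi}}{|y^2-1|^{1/4}}\ .
\ee
It also shows that $Q_J(y)$ decreases with $J$ for $y>1$. The first
representation gives, for $J\ge2$ and complex $\beta$ with
$|\beta|\ge\beta_0>1$,
\be\label{Q2}
|Q_J(2\beta-1)|\le Q_J(2|\beta|-1)\le
\frac{\beta_0^3}{|\beta|^3}\,Q_J(2\beta_0-1)\ .
\ee
It also reduces the following integral to two beta functions:
\be\label{Q3}
\frac1\pi\int_4^\infty k\,Q_J\Big(\frac t2-1\Big)dt=\frac1{2\nu(\nu^2-1)}\ ,
\qquad k=\sqrt{t/4-1}\ .
\ee
Now $A^I(t,0)=(c_I+o(1))k$ at threshold. By Eq.~(\ref{Q1}), any range of $t$
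bounded away from threshold contributes to $T_J(0)$ an amount exponentially
small in $J$. Therefore
\be\label{T0}
T^I_J(0)=(-1)^I\,\frac{c_I+o(1)}{2\nu^3}\qquad(J\to\infty)\ .
\ee
The idea of reading large spin behavior from the crossed threshold is well
known, and is developed systematically in Ref.~\cite{CSZ}.

Next we need to know how fast $T_J(s)$ approaches $T_J(0)$, for all $J$ at once.
Put $t=(4-s)v$ with $0\le v\le1$, and take $s$ small and off the cut. Choose
$\tau_0$ such that $A^0(4+\tau,s_0)\le C\sqrt\tau$ for $\tau\le\tau_0$. For
$t'<4+\tau_0$ write the $t$ channel kernel of Eq.~(\ref{fixeds}) as
$1/(t'-t)-1/t'-t/t'^2$. The last two terms, the range $t'>4+\tau_0$ and $g^I$
are analytic at $s=0$, uniformly in $v$, so they change by $O(|s|)$. The $u$
channel term follows from $v\to1-v$. It remains to consider
\be
\Phi(s,v)=\int_0^{\tau_0}\frac{A(4+\tau,s)}{\Delta+sv}\,d\tau\ ,\qquad
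\Delta=\tau+4(1-v)\ .
\ee
For $\tau>2|s|$ we have $|\Delta+sv|\ge\Delta/2$. By Eq.~(\ref{pos}) the
integrand then differs from its value at $s=0$ by at most $C|s|\Delta^{-3/2}$.
This range contributes at most $C|s|(|s|+1-v)^{-1/2}$ to
$|\Phi(s,v)-\Phi(0,v)|$, and the square of this has an integral over $v$ of
order $|s|^2\ln(1/|s|)$.

On the range $\tau<2|s|$ the numerator has $L^2$ norm $O(|s|)$. The map
$f\mapsto\int_0^\infty f(t')\,dt'/(t'-Re^{i\theta})$ is bounded from $L^2(dt')$
to $L^2(dR)$, uniformly for $0<\theta<2\pi$. Indeed, in terms of the Mellin
variable $\mu$ it is multiplication by a function of modulus
$\pi e^{(\theta-\pi)\mu}/\cosh\pi\mu\le2\pi$. Real values of $t\le4$ are covered
by Fatou's lemma. So this range contributes $O(|s|)$ in $L^2(dv)$ to both
$\Phi(s,v)$ and $\Phi(0,v)$. Bessel's inequality now gives
\be\label{L2}
\sum_J(2J+1)\,|T_J(s)-T_J(0)|^2\le C\,|s|^2\ln\frac1{|s|}\ .
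\ee
By continuity of each term this also holds on the edges of the cut.

In particular $T_J(s)-T_J(0)=o(x)$, uniformly in $J$. For a fixed wave with
$T(0)\neq0$, Eq.~(\ref{def}) gives $F=T(0)-x/2+o(x)$ and
$\tilde F=-T(0)/x+\frac12+o(1)$. This recovers the exponents of Ref.~\cite{XZ},
now with their coefficients:
\be\label{fixedJ}
\ImL F\simeq-\frac{\sqrt{-s}}{4}\ ,\quad
\ImL\tilde F\simeq\frac{2T(0)}{\sqrt{-s}}\ ,\quad
\lim_{s\to0}\Big[\tilde F(s)+\frac{2F(0)}{\sqrt s}\Big]=\frac12\ .
\ee
The last relation is a linear constraint on Eq.~(\ref{disp}), to be added to
the three Adler zero constraints of Ref.~\cite{XZ}. It is the counterpart of
the condition $f(0)=0$ of Ref.~\cite{Zhou}.

We now count the zeros of $S$ in the disc $|s|<r<4$, cut along the negative
axis. Suppose that
\be\label{cond}
{\rm Re}\,S>0\quad\mbox{on the circle $|s|=r$ and on the edges of $[-r,0)$}\ .
\ee
If $T(0)=0$, then $S\to1$ at the origin. In that case ${\rm Re}\,S>0$ on the
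whole boundary and there is no zero. Otherwise consider $xS=x-2T$, which is
continuous and nonzero on the boundary. Follow it from $s=r$ along the upper
half circle and then along the cut to the origin. Its argument,
$\arg x+\arg S$, starts from 0. On the cut $\arg x=\pi/2$, so there the argument
lies between 0 and $\pi$. The final value of $xS$ is $-2T(0)$. Hence the argument
ends at $\pi$ if $T(0)>0$, and at 0 if $T(0)<0$. The lower half of the boundary
gives the same change. Under condition (\ref{cond}) we thus have
\be\label{count}
\mbox{number of zeros of $S$ in the cut disc}=
\begin{cases}1&\mbox{if }T(0)>0\ ,\\0&\mbox{if }T(0)\le0\ .\end{cases}
\ee
A single zero is simple and, by reflection, real. It is a virtual state, whose
position we call $s_v$.

Condition (\ref{cond}) holds at large $J$ without further input. Eq.~(\ref{ImT})
gives $|\ImL T_J|\le C|x|^3$, so ${\rm Re}\,S_J=1-2\rho\,\ImL T_J$ is positive on
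a stretch $[-r,0)$ common to all waves. By Eq.~(\ref{L2}) we can take $r$ so
small that also $2|T_J(s)-T_J(0)|\le|x|/2$ for $|s|\le r$. Since $T_J(0)\to0$, we
get $|S_J-1|<1$ on the circle for all large $J$. The zero, if present, satisfies
$x_v=2T_J(s_v)$. Hence $x_v\le4T_J(0)\to0$, and then $x_v=2T_J(0)(1+o(1))$. With
$s_v=4x_v^2/(1+x_v^2)$ and Eq.~(\ref{T0}) we find
\be\label{tower}
s_v=\frac{4c_I^2}{(J+\frac12)^6}\,\big(1+o(1)\big)
\qquad\mbox{if }(-1)^Ic_I>0\ .
\ee
If $(-1)^Ic_I<0$ there is no zero at large $J$. So the even waves have this tower
of poles unless both scattering lengths vanish. The odd waves have it if
$5(a^2_0)^2>2(a^0_0)^2$, and lack it if the inequality is reversed.

For physical pions the count can be extended to every $J\ge2$ and to the whole
disc $|s|<4$. Two numbers are needed:
\be
\kappa=\sup_{4<t\le10}\frac{A^0(t,4)}{\rho(t)}\ ,\qquad
a^0_2=\frac{16}{15\pi}\int_4^\infty\frac{A^0(t,4)}{t^3}\,dt\ .
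\ee
The second is the $I=0$ $D$ wave scattering length, by Eq.~(\ref{FG}). On the cut
$\rho(4-s)=|x|$, so Eq.~(\ref{ImT}) gives $|\ImL T_J|\le2\kappa|x|^3$. Thus for
all $J\ge0$,
\be\label{oncut}
{\rm Re}\,S_J\ge1-4\kappa|x|^2\ge1-2\kappa\qquad(-4<s<0)\ .
\ee
To treat the circle, put $d=|4-s|\le8$ and split Eq.~(\ref{FG}) at $t=10$. By
Eq.~(\ref{Q1}) the lower part is at most
\be
\frac{2\kappa}{\sqrt{\pi\nu d}}\int_4^{10}
\frac{\rho(t)\,dt}{t^{1/4}\,|t-4+s|^{1/4}}
\le\frac{2\kappa}{\sqrt{\pi\nu d}}\cdot0.44\cdot\frac83\,3^{3/4}
\le\frac{2\kappa}{\sqrt d}\ .
\ee
Here we used $\rho\,t^{-1/4}<0.44$ and $\nu\ge\frac52$, and the fact that the
integral of $|t-4+s|^{-1/4}$ is largest when $4-s$ is the midpoint of the
interval. For the upper part we use Eq.~(\ref{Q2}) with $\beta_0=\frac54$, and
$Q_J(\frac32)\le Q_2(\frac32)=\frac{23}{16}\ln5-\frac94<0.0636$. This part is at
most
\be
\frac{15}4\,d^2\Big(\frac54\Big)^3Q_2\Big(\frac32\Big)\,a^0_2
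\le\frac{85\,a^0_2}{\sqrt d}\ .
\ee
Together these give $|S_J-1|\le2(2\kappa+85a^0_2)/\sqrt{|s|}$. Letting $r\to4$,
we conclude that Eq.~(\ref{count}) holds in $|s|<4$ for all $J\ge2$ and all $I$,
provided that
\be\label{crit}
2\kappa+85\,a^0_2<1\ .
\ee

It remains to fix the signs. For $I=0$, positivity gives $T_J(0)>0$. For $I=1,2$
suppose that
\be\label{crit2}
a^0_2\le0.002\ ,\qquad A^I(t,0)\ge0.01\,k\quad\mbox{for }4\le t\le16\ .
\ee
The crossing matrix implies $A^I(t,0)\ge-\frac12A^0(t,0)$ at all energies.
Eq.~(\ref{Q3}), and Eq.~(\ref{Q2}) with $\beta_0=4$, then give
\begin{align}
(-1)^JT_J(0)&\ge\frac{0.005}{\nu(\nu^2-1)}
-\frac{16^3Q_J(7)}{\pi}\int_{16}^\infty
\Big[0.01\,k+\frac{A^0(t,0)}2\Big]\frac{dt}{t^3}\nonumber\\
&\ge\frac{0.005}{\nu(\nu^2-1)}-4Q_J(7)\ .
\end{align}
At $J=3$ the first term exceeds $1.26\times10^{-4}$, while Eq.~(\ref{Q1}) bounds
the second by $1.02\times10^{-4}$. Each unit step in $J$ divides the first term by
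less than 3, and the bound on the second by more than 13. The difference is
therefore positive for all $J\ge3$. To summarize, under conditions (\ref{crit})
and (\ref{crit2}) the complete list of second sheet poles with $J\ge2$ in
$|s|<4$ is
\be\label{census}
\begin{array}{ll}
I=0,\ J=2,4,\dots: &\mbox{exactly one virtual state in each wave},\\
I=1,\ J=3,5,\dots: &\mbox{no pole},\\
I=2,\ J=4,6,\dots: &\mbox{exactly one virtual state in each wave},\\
I=2,\ J=2: &\mbox{one virtual state if $T^2_2(0)>0$, otherwise no pole}.
\end{array}
\ee

The two conditions are empirical input, and we can only estimate how well they
are met. Ref.~\cite{CGL} gives $a^0_2\simeq1.75\times10^{-3}$ and the threshold
expansions $T^0_0\simeq0.220+0.276k^2$, $T^1_1\simeq k^2(0.0379+0.0057k^2)$ and
$T^2_0\simeq-0.0444-0.0803k^2$. If these are used for the moduli,
$A^0(t,4)/\rho$ is largest at $t=10$, where the three waves contribute
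$0.134+0.034+0.045$. The $D$ waves add less than $10^{-3}$. The left side of
Eq.~(\ref{crit}) is thus about 0.6, and $\kappa$ could nearly double before the
condition failed. In the same approximation $A^I(t,0)/k$ stays above its
threshold value, which is $c_1=0.0145$ or $c_2=0.0165$.

We turn to perturbation theory. Along with $F$ and $\tilde F$ we treat
$H=\delta/(\rho s)=-x\ln S/(2s)$. Its left--hand cut integral, multiplied by $s$,
is the one in the product representation~\cite{Zhou}. Assume condition
(\ref{cond}). For $|s|>r$, the total contribution of the singularities in the disc
to the dispersion relation for $G=F,\tilde F,H$ is
\be\label{E}
E_G(s)=\frac1\pi\int_{-r}^0\frac{\ImL G(s')}{s'-s}\,ds'+V_G(s)\ .
\ee
By Eq.~(\ref{count}), $V_G=0$ if $T(0)\le0$. If $T(0)>0$, then $V_F$ and
$V_{\tilde F}$ are the pole terms at $s_v$. For $H$ the zero produces a short cut
$(0,s_v)$, on which ${\rm Im}\ln S=\pi$, so
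$V_H=-\frac12\int_0^{s_v}x(s')\,ds'/[s'(s'-s)]$. Each $G$ is
$O(|s|^{-1/2}\ln|s|)$ at the origin, so a small circle there contributes nothing.
Cauchy's theorem gives
\be\label{circle}
E_G(s)=\frac1{2\pi i}\int_{|s'|=r}\frac{G(s')}{s-s'}\,ds'\ ,
\ee
where $\arg s'$ runs from $-\pi$ to $\pi$. The end point no longer appears. A
similar use of finite parts and deformed contours is familiar from the singular
integrals in $\eta\to3\pi$~\cite{eta}.

Let $T_{2j}$ be the term of order $p^{2j}$. We take each $T_{2j}$ to be real
analytic in the cut disc and continuous up to its boundary. We also take it to
have the ordinary threshold expansion: its absorptive part is $\rho(t)$ times a
function analytic near $(t,s)=(4,0)$. Eq.~(\ref{ImT}) then makes $\ImL T_{2j}$
equal to $(-s)^{3/2}$ times an analytic function. It follows that $T_{2j}$ is
analytic in $\sqrt s$ at the origin.

The term $G_{2j}$ of the naive expansion of $G$ therefore has a Laurent series
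$\sum_m g_ms^{m/2}$, with finitely many negative powers. Insert $G_{2j}$ in
Eq.~(\ref{circle}), and shrink the contour to the two edges of $[-r,-\epsilon]$
and the circle $|s'|=\epsilon$. On that circle the terms with even $m$ give their
residues. Those with odd $m$ give only odd powers of $\sqrt\epsilon$, with no
constant and no logarithm. The total is independent of $\epsilon$, and so equals
\be\label{Pf}
E_{G,2j}(s)=\frac1\pi\,{\rm Pf}\!\int_{-r}^0\frac{\ImL G_{2j}(s')}{s'-s}\,ds'
+\sum_{m\ge1}\frac{g_{-2m}}{s^m}\ .
\ee
Here Pf is Hadamard's finite part: one integrates up to $-\epsilon$, drops the
negative odd powers of $\sqrt\epsilon$, and lets $\epsilon\to0$.

To bound the error, suppose that on the circle $|s|=r$
\be\label{chiral}
\Big|\frac{2T_{2j}}x\Big|\le\lambda\eta^{j-1}\quad(j\le n)\ ,\qquad
\Big|\frac2x\Big(T-\sum_{j=1}^nT_{2j}\Big)\Big|\le\frac{\lambda\eta^n}{1-\eta}\ ,
\ee
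with $\lambda+\eta<1$. This expresses that CHPT approximates $T$ on the circle up
to the order considered. It does not require the chiral series to converge.
Both $\lambda$ and $\eta$ count as $O(p^2)$, and at $r=1$ the tree amplitudes
give $\lambda\simeq0.3$. Since $|S-1|\le\lambda/(1-\eta)<1$, Eqs.~(\ref{chiral})
and (\ref{oncut}) imply condition (\ref{cond}) when $\kappa<\frac12$. The count
(\ref{count}) then covers the $S$ and $P$ waves as well.

With $U=2T/x$ we have, on the circle,
\be\label{series}
\tilde F=1+\frac12\sum_{m\ge2}U^m\ ,\quad
F=xU+\frac x2\sum_{m\ge2}U^m\ ,\quad
H=\frac x{2s}\sum_{m\ge1}\frac{U^m}m\ .
\ee
The coefficients are bounded by $w_G$, where $w_{\tilde F}=1$ and
$w_F=rw_H=\sqrt{r/(4-r)}$. Let powers of $\zeta$ count the order. By
Eq.~(\ref{chiral}), $U$ is majorized by $\lambda\zeta/(1-\eta\zeta)$, the
remainder being bounded by the terms beyond $\zeta^n$. Hence $\sum_{m\ge1}U^m$ is
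majorized by $\lambda\zeta/(1-(\lambda+\eta)\zeta)$. Summing its terms beyond
$\zeta^n$ at $\zeta=1$ and using Eq.~(\ref{circle}), we arrive at
\be\label{main}
\Big|E_G(s)-\sum_{j=1}^nE_{G,2j}(s)\Big|\le
\frac{w_G\,r}{|s|-r}\;\frac{\lambda(\lambda+\eta)^n}{1-\lambda-\eta}
=O(p^{2n+2})\ .
\ee
Thus the divergent expansion, read as in Eq.~(\ref{Pf}), is correct at every
order. No resummation is needed, and one need not know whether the virtual
state exists. This last point matters in the $I=J=0$ wave. In a recent
analysis without chiral input, about a fifth of the fitted amplitudes have no
Adler zero~\cite{SINN}. For $a^0_0>0$, the absence of a zero in $[0,4]$ means
$T(0)>0$, and hence a virtual state.

The same argument supplies an error bound for the prescriptions of
Refs.~\cite{XZ,Zhou}. Put $\Lambda=\lambda/(1-\eta)$. Truncating $T$ changes $U$ by
at most $\Lambda\eta^n$, and Eq.~(\ref{series}) gives
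$|\partial G/\partial U|\le w_G/(1-\Lambda)^2$ for $|U|\le\Lambda$. So the last
fraction in Eq.~(\ref{main}) is replaced by $\Lambda\eta^n/(1-\Lambda)^2$. This
holds if the truncated $S$ also has a positive real part on the cut, and if its
own virtual state is included.

As an example, the first divergence found in Ref.~\cite{XZ} comes from
$\tilde F_6=4T_2T_4/x^2+4T_2^3/x^3$. Eq.~(\ref{Pf}) assigns it the value
\be
E_{\tilde F,6}=\frac{16\,T_2(0)T_4(0)}{s}+\frac1\pi\lim_{\epsilon\to0}
\Big[\int_{-r}^{-\epsilon}\frac{\ImL\tilde F_6(s')}{s'-s}\,ds'
+\frac{64\,T_2(0)^3}{s\sqrt\epsilon}\Big]\ .
\ee
One order lower, $\tilde F_4=2T_2^2/x^2$ has no cut, yet
$E_{\tilde F,4}=8T_2(0)^2/s$. To see how this is shared between cut and pole,
suppose that $T=T_2+O(p^4)$ uniformly in the disc. For $T_2(0)<0$ there is no
pole. For $T_2(0)>0$ we have $x_v=2T_2(0)+O(p^4)$, and Cauchy's estimate on
$|s-s_v|<s_v$ gives $s_vT'(s_v)=O(p^4)$. Hence $S'(s_v)=(1+O(p^2))/(2s_v)$, and the
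residue of $\tilde F$ is $16T_2(0)^2+O(p^6)$. In both cases
\be
\frac1\pi\int_{-r}^0\frac{\ImL\tilde F(s')}{s'-s}\,ds'
=-\frac{8\,T_2(0)\,|T_2(0)|}{s}+O(p^6)\ .
\ee
So this integral must be kept at $O(p^4)$, although $\ImL\tilde F$ vanishes at
that order for every fixed $s'<0$. It is the analogue for $\cos2\delta$ of the
term $-|T(0)|$ of Ref.~\cite{Guo}.

Finally we sum over the waves, using only the general assumptions. By
Eq.~(\ref{T0}), the behavior (\ref{fixedJ}) sets in only for
$|x|\ll|c_I|/\nu^3$, so it cannot be summed term by term. The second sheet
amplitude is given by its partial waves $T_J/S_J$~\cite{BGMT}. In the forward
direction we write $T^{II}(s,0)=T(s,0)-D(s)$ and $F(s,0)=2T(s,0)-D(s)$, where
\be
D(s)=\sum_J(2J+1)\Big(T_J-\frac{T_J}{S_J}\Big)=\sum_J\nu\,\varphi(2T_J(s))\ ,
\qquad\varphi(b)=\frac{b^2}{b-x}\ .
\ee
Assume $\gamma=(-1)^Ic_I\ne0$. Let $s\to0$ with $|\arg s|\ge\theta_0>0$, which
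includes the edges of the cut and avoids the tower of poles. For real $b$ we
then have $|b-x|\ge\sin(\theta_0/2)\max(|b|,|x|)$.

Write $2T_J(s)=b_J+e_J$ with $b_J=2T_J(0)$. Since $e_J=o(x)$ uniformly, the
derivative $\varphi'(b)=b(b-2x)/(b-x)^2$ is bounded between $b_J$ and $b_J+e_J$ by
$C\min(1,|b_J/x|)+C|e_J/x|$. Eq.~(\ref{T0}) gives
$\sum_J\nu\min(1,|b_J/x|)^2=O(|x|^{-2/3})$, and Eq.~(\ref{L2}) gives
$\sum_J\nu|e_J|^2=O(|x|^4\ln(1/|x|))$. By the Cauchy--Schwarz inequality,
dropping all the $e_J$ changes $D$ by $o(x)$. Moreover $\sum_J\nu b_J=T(0,0)$,
because this is the absolutely convergent Legendre series of a continuous
function. Therefore
\be
D(s)=T(0,0)+\sum_J\frac{\nu\,x\,b_J}{b_J-x}+o(x)\ .
\ee
Put $h=|x|^{1/3}$, $\omega=x/|x|$, $Y=\nu h$ and $\gamma_J=\nu^3b_J$, so that
$\gamma_J\to\gamma$. The values of $Y$ are spaced by $2h$, and the sum equals
\be
\frac{h\omega}2\sum_J2h\,\frac{Y\gamma_J}{\gamma_J-\omega Y^3}
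=\frac{h\omega}2\Big[\int_0^\infty\frac{Y\,dY}{1-\omega Y^3/\gamma}+o(1)\Big]\ .
\ee
The limit holds uniformly in $\omega$, by dominated convergence with the bound
$CY\min(1,Y^{-3})$. The integral is $\frac{2\pi}{3\sqrt3}(-\omega/\gamma)^{-2/3}$,
on the principal branch. Hence
\be\label{D}
D(s)=T(0,0)-\frac{\pi\gamma}{3\sqrt3}\Big(-\frac x\gamma\Big)^{1/3}
+o(|x|^{1/3})\ .
\ee
On the first sheet, Eq.~(\ref{fixeds}) gives $T(s,0)-T(0,0)=O(|s|^{1/2})$ for
$|\arg s|\le\pi-\theta_0$, because there the $u$ channel denominator obeys
$|\tau+s|\ge(\tau+|s|)/C$. On the cut it gives
$|\ImL T(s,0)|=|A(4-s,s)|=O(\sqrt{-s})$. Both are negligible against the cube root
in Eq.~(\ref{D}), and we obtain
\be\label{sixth}
\begin{aligned}
T^{II}(s,0)&\simeq\frac{\pi\gamma}{3\sqrt3}
\Big(-\frac{\sqrt s}{2\gamma}\Big)^{1/3}
&&(\theta_0\le|\arg s|\le\pi-\theta_0)\ ,\\
\ImL F(s,0)&\simeq-\frac{\pi}{6\sqrt3}\,|c_I|^{2/3}\Big(-\frac s4\Big)^{1/6}
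&&(s\to0_-)\ .
\end{aligned}
\ee
This gives the leading form, in the forward direction, of the singularity whose
existence was shown in Ref.~\cite{MC}. The square root law of Ref.~\cite{XZ} thus
holds for a single wave and fails for the sum, although the end point remains
integrable. The coefficient is of degree $4/3$ in the scattering lengths, so no
finite order of perturbation theory produces it.

These results concern the part of the cut with $|s'|<4m_\pi^2$, and say nothing
about its distant part. Eqs.~(\ref{tower}) and (\ref{sixth}) are asymptotic laws.
The first is not meant for low $J$, and the second needs $|x|\ll|c_I|$. We have
made no new fit of the $\sigma$ pole and claim no gain in its precision. The
value of Ref.~\cite{XZ} has been superseded by determinations based on the Roy
equations~\cite{CCL,SINN}.

\begin{thebibliography}{99}
\bibitem{hjy} J.~Y.~He, Z.~G.~Xiao and H.~Q.~Zheng, Phys. Lett. {\bf B536}
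(2002) 59; Erratum, {\bf B549} (2002) 362.
\bibitem{Xiao01} Z.~G.~Xiao and H.~Q.~Zheng, Nucl. Phys. {\bf A695} (2001) 273.
\bibitem{XZ} Z.~G.~Xiao and H.~Q.~Zheng, {\it Further remarks on $\pi\pi$
scattering dispersion relations}, arXiv preprint, June 2002.
\bibitem{Zheng} H.~Q.~Zheng et al., Nucl. Phys. {\bf A733} (2004) 235.
\bibitem{Zhou} Z.~Y.~Zhou et al., JHEP {\bf 02} (2005) 043.
\bibitem{Guo} Z.~H.~Guo, J.~J.~Sanz-Cillero and H.~Q.~Zheng,
arXiv:hep-ph/0701232, and references therein.
\bibitem{BGMT} R.~Blankenbecler, M.~L.~Goldberger, S.~W.~MacDowell and
S.~B.~Treiman, Phys. Rev. {\bf 123} (1961) 692.
\bibitem{ang} Q.~Ang et al., Commun. Theor. Phys. {\bf 36} (2001) 563.
\bibitem{MC} A.~Martin and F.~Cheung, {\it Analyticity Properties and Bounds of
the Scattering Amplitudes}, Gordon and Breach, New York, 1970.
\bibitem{Wang} J.~J.~Wang, Z.~Y.~Zhou and H.~Q.~Zheng, arXiv:hep-ph/0508040.
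\bibitem{EGG} J.~Elias Mir\'o, A.~Guerrieri and M.~A.~G\"um\"u\c{s},
arXiv:2605.06613.
\bibitem{JM} Y.~S.~Jin and A.~Martin, Phys. Rev. {\bf 135} (1964) B1375;
A.~Martin, Nuovo Cim. {\bf A42} (1966) 930.
\bibitem{CSZ} M.~Correia, A.~Sever and A.~Zhiboedov, arXiv:2006.08221.
\bibitem{CGL} G.~Colangelo, J.~Gasser and H.~Leutwyler, Nucl. Phys. {\bf B603}
(2001) 125.
\bibitem{eta} J.~Kambor, C.~Wiesendanger and D.~Wyler, arXiv:hep-ph/9509374;
J.~Gasser and A.~Rusetsky, arXiv:1809.06399.
\bibitem{SINN} W.~A.~Smith et al., arXiv:2608.23738.
\bibitem{CCL} I.~Caprini, G.~Colangelo and H.~Leutwyler, Phys. Rev. Lett.
{\bf 96} (2006) 132001.
\end{thebibliography}

\end{document}
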